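# Which groups are the intrinsic symmetry groups of links?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $n$, which subgroups of the Whitten group $\Gamma_n$ are intrinsic symmetry groups of $n$-component links in $S^3$. The criterion is decidable. It answers a question of Fox and Whitten from the 1960s. For two components, all 27 conjugacy classes of subgroups occur, each for a prime nonsplit link. For three components, exactly 120 of the 131 classes occur, and the smallest missing group is cyclic of order four. We also list the primitive permutation groups induced on the components of a link by its orientation-preserving symmetries.

## 1. Introduction

A *symmetry* of an $n$-component link $L$ is a diffeomorphism of $(S^3,L)$. It has a degree $\eta=\pm1$ and induces a signed permutation of the oriented components. These data form an element $(\eta;\varepsilon_1,\dots,\varepsilon_n;\pi)$ of the *Whitten group*
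$$\Gamma_n=\{\pm1\}\times(\{\pm1\}^n\rtimes S_n).$$
The elements so obtained form the *intrinsic symmetry group* $\Sigma(L)$. Let $\mathbb S(L)\le S_n$ be the group of permutations induced by symmetries with $\eta=1$.

**Problem** (Fox and Whitten [Wh]; see [Li, Problem 2]). Which subgroups of $\Gamma_n$ have the form $\Sigma(L)$?

### Previous results

For $n=1$, all five subgroups are realized by nontrivial knots (see [Be, §2]).

For $n=2$ there are 27 conjugacy classes of subgroups. Following Hillman [Hi], Cantarella, Cornish, Mastin and Parsley [CCMP] realized 21 of them by prime nonsplit links. Budney realized $\Gamma_2$ itself by a nonsplit link. Livingston [Li, §4] lists the other five classes as open.

For general $n$, Livingston [Li] realized $\Gamma_n$ by a prime nonsplit link. He also found the first obstruction: $\mathbb S(L)$ is never the alternating group $A_n$ when $n\ge6$. Paoluzzi and Porti [PP] showed that every finite group acting on $S^3$ is the symmetry group of some hyperbolic link, but the action on the components is not prescribed there.

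### New results

A *signed set* is a finite set $X$ whose elements each have two orientations. Define $\Gamma(X)$ in the same way as $\Gamma_n$. A *framed element* is a pair $(x,s)$ with $x$ an oriented element and $s=\pm1$, and $\gamma\in\Gamma(X)$ sends it to $(\gamma x,\eta(\gamma)s)$.

A *colouring subgroup* of $\Psi\le\Gamma(X)$ is the stabilizer in $\Psi$ of a colouring of the framed elements. Equivalently, it is a subgroup $\Phi\le\Psi$ containing every element of $\Psi$ that preserves all $\Phi$-orbits of framed elements.

Call $\Phi\le\Gamma(X)$ **basic** if it has one of three types.

* **Orthogonal type.** $\Phi$ is the image of a finite group $G\le O(4)$ preserving a link with component set $X$, and at least one component is not the axis of a rotation in $G$.
* **Key-chain type.** For some orientations and some partition $X=X_1\sqcup X_2$ with $X_1\neq\emptyset$ and $|X_2|\le1$, $\Phi$ is a colouring subgroup of $Y(X_1,X_2)\cong\{\pm1\}^2\times \mathrm{Sym}(X_1)$. Here $(\eta,\varepsilon,\pi)$ has degree $\eta$, permutes $X_1$ by $\pi$ with all signs $\varepsilon$, and has sign $\eta\varepsilon$ on $X_2$.
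* **Great-circle type.** $\Phi$ is a colouring subgroup of $\Sigma(M)$ for a hyperbolic link $M$ of great circles. There are finitely many such links with a given number of components.

A *forest* $T$ is a finite union of trees, each with a base vertex, whose edges form a signed set. We draw the base vertices at the top. The vertices with nothing below them are the *leaves*. They are numbered $1,\dots,n$, and none is a base. All other vertices are *nodes*, and $E(v)$ is the set of edges at a node $v$.

Let $\Gamma(T)$ be the product of $\{\pm1\}$ with the group of signed automorphisms of $T$ that preserve the set of bases. The action on the leaf edges gives a homomorphism $\Gamma(T)\to\Gamma_n$. For $\widehat H\le\Gamma(T)$, the *local group* $H_v\le\Gamma(E(v))$ is the image of the stabilizer of $v$. Call $\widehat H$ *closed* if it contains every $\gamma\in\Gamma(T)$ with the following property: for each node $v$, some element of $\widehat H$ has the same degree as $\gamma$ and agrees with $\gamma$ on $v$ and on the oriented edges at $v$. This is a version of Tits's independence property.

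**Theorem A.** *A subgroup $H\le\Gamma_n$ equals $\Sigma(L)$ for some link $L$ if and only if, for some forest $T$, it is the image of a closed subgroup of $\Gamma(T)$ whose local groups are all basic. The link can be chosen nonsplit if and only if $T$ can be chosen to be a tree, and then it can also be chosen prime.*

**Theorem B.** *In Theorem A it suffices to use forests with at most $4n$ nodes and, for a group $\Phi$ of orthogonal type, groups $G$ of order at most $8|\Phi|$. There is an algorithm which, given $n$, lists all intrinsic symmetry groups of $n$-component links.*

Let $q\in\Gamma_3$ be the element of degree $1$ and order four given by
$$K_1\mapsto K_2\mapsto-K_1,\qquad K_3\mapsto-K_3 .$$
A *single reversal* is an element of degree $1$ that reverses one component and preserves each of the others with its orientation.

**Theorem C.**

1. *Every subgroup of $\Gamma_2$ is $\Sigma(L)$ for a prime nonsplit link $L$.*
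2. *A subgroup of $\Gamma_3$ fails to be realized if and only if it contains a conjugate of $q$ but no single reversal. This excludes exactly 11 of the 131 conjugacy classes.*
3. *For every $n\ge3$, some cyclic subgroup of order four of $\Gamma_n$ is not realized.*

**Theorem D.** *The primitive permutation groups of the form $\mathbb S(L)$ are exactly the symmetric groups $S_n$, the cyclic and dihedral groups of prime degree, $A_4$ on four points, and $A_5$ on six or ten points. In particular $A_5$ on five points does not occur. Every subgroup of $S_n$ has the form $\mathbb S(L)$ if and only if $n\le4$.*

### Method

Flapan, Mellor and Naimi [FMN] cut the symmetry group of a spatial graph down to a prescribed subgroup. They add knots along orbits of edges, with the symmetry of each knot matched to a stabilizer. JSJ theory makes the added knots canonical, and Smith theory shows that no other symmetry survives.

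On the components of a link, local knots only colour the components, which is too weak. We instead add an invariant unlink that binds the link into a highly connected graph, and we add the knots along this unlink (Theorem 3.1). The use of acylindrical tangles at the vertices follows Myers [My]. The proof of necessity builds on the re-embedding arguments of [FNPT], [Bu] and [Li].

## 2. Tools

### 2.1. Standard facts

Everything is smooth. Equivalences of links may have either degree.

**(F1)** [Bu, §§2–3] The exterior of a nonsplit link has a JSJ decomposition along tori, unique up to isotopy, into hyperbolic and Seifert pieces. Fill each boundary torus of a piece $P$ along the slope that is null-homologous on the side away from $P$. The result is $S^3$, and the cores form the *companion link* $M_P$. The components of $M_P$ that replace nontrivial knot exteriors form an unlink. A link with Seifert exterior is a union of fibres of a Seifert fibration of $S^3$, or else a *key-chain*, that is, an unknot (the ring) together with some of its meridians (the keys).

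A key-chain with at least two keys has intrinsic symmetry group $Y(\text{keys},\text{ring})$. All these symmetries visibly exist, and linking numbers exclude any others.

**(F2)** By Mostow rigidity, the mapping class group of a hyperbolic link is realized by a finite group of symmetries. Every finite group of diffeomorphisms of $S^3$ is conjugate into $O(4)$ [DL].

### 2.2. Orthogonal actions

Let a finite group $G\le O(4)$ preserve a link. A *rotation* is an element whose fixed set is a circle, its *axis*. A *reflection* is an element whose fixed set is a sphere, its *mirror*. The pointwise stabilizer of a component is trivial, is generated by one reflection, or contains a rotation. Accordingly we call the component *free*, a *mirror component*, or an *axis*. We often use the following fact.

**(†)** An element of $G$ fixing a point of a component preserves that component. It either fixes the component pointwise, or reverses it and has exactly two fixed points on it.

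Let $W\le G$ be generated by the reflections. The mirrors cut $S^3$ into closed *chambers*, each a strict fundamental domain for $W$. Any two two-dimensional *faces* of a chamber meet in a one-dimensional *edge*.

**(‡)** A nonempty connected $W$-invariant set $Z$ meets each chamber $\mathcal C$ in a connected set, and it meets every face of $\mathcal C$.

The first statement holds because the folding map $S^3\to\mathcal C$ is continuous. Suppose $Z$ misses a face, and let $W'\ne W$ be generated by the reflections in the other faces. Then the sets $wW'(Z\cap\mathcal C)$, for $wW'\in W/W'$, partition $Z$ into closed subsets, which is impossible.

**Example 2.1.** In $S^3\subset\mathbb C^2$ let
$$K_1=\{\operatorname{Re}w=\tfrac12,\ \operatorname{Im}z=0\},\qquad K_2=\{\operatorname{Re}w=-\tfrac12,\ \operatorname{Re}z=0\}.$$
Changing the sign of $\operatorname{Re}z$, $\operatorname{Im}z$ or $\operatorname{Im}w$ induces $(-;-,+)$, $(-;+,-)$ or $(-;-,-)$, respectively. The map $(z,w)\mapsto(iz,-w)$ exchanges the two circles. These four maps generate a finite group that maps onto $\Gamma_2$, and neither circle is a great circle.

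Subgroups of groups of orthogonal type have orthogonal type. So every subgroup of $\Gamma_2$ has orthogonal type. Forgetting $K_2$ shows the same for $\Gamma_1$.

### 2.3. Labels

*Splicing* glues two link exteriors along boundary tori, exchanging meridian and longitude. An equivalence with degree $\eta$ and sign $\varepsilon$ on a component multiplies its longitude by $\varepsilon$ and its meridian by $\eta\varepsilon$. So two equivalences fit across a splice exactly when they have the same degree and their signs obey the *sign rule* $\varepsilon\varepsilon'=\eta$.

A *label* is a two-bridge link $\mathfrak b(m^2+1,m)$ with $m\ge3$ odd. We use standard facts about two-bridge links [BZ, Ch. 12].

* A label has two unknotted components, and it is hyperbolic [Me].
* It has symmetries of degree $1$ that exchange the components, and that reverse both. It is amphicheiral because $m^2\equiv-1 \pmod{m^2+1}$.
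* Its determinant is $2|\Delta(-1,-1)|=m^2+1\equiv2\pmod 4$. Hence its linking number $\pm\Delta(1,1)$ is odd.

It follows that its component-preserving symmetries induce exactly the triples $(\eta;\varepsilon,\varepsilon')$ with $\varepsilon\varepsilon'=\eta$. Therefore inserting a label into a splice does not change the sign rule. Splicing a label onto a component replaces that component by one with the same sign.

There are infinitely many different label exteriors, since an exterior determines the set of numbers $|\Delta(\pm1,\pm1)|$. We always choose different labels to have non-homeomorphic exteriors.

**Lemma 2.2.** *Consider links in $S^3$ obtained by splicing nonsplit nontrivial links $M_i$ along a tree. Suppose that a label is inserted in every splice, that labels may also be spliced onto the remaining components, and that no label exterior used is a JSJ piece of any $M_i$.*

*These links are nonsplit. Every equivalence between two of them is isotopic to one that carries labels to equal labels and restricts to equivalences between the links $M_i$. Conversely, equivalences between the $M_i$ extend if they have a common degree and respect the tree, the labels and the sign rule. If every component lies in a label, the link is prime.*

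*Proof.* The gluing tori are incompressible and the parts are irreducible, so the exterior is irreducible. Each gluing torus has a hyperbolic label exterior on one side. Hence the JSJ pieces are the label exteriors and the JSJ pieces of the $M_i$, a Hopf link contributing only a collar.

Uniqueness of the decomposition gives the statement about equivalences. The meridians of $M_i$ are preserved because they are the slopes that are null-homologous on the far side. The converse holds because diffeomorphisms of a torus that agree on homology are isotopic. Finally, an essential annulus would give an essential annulus in a JSJ piece adjacent to the boundary, and label exteriors have none. ∎

### 2.4. The Borromean tangle

In the unit ball $B$, let $k$ be a diameter of the equatorial disc, and let $v$ be a vertical chord missing $k$. Draw an arc in the equatorial disc that crosses $k$, passes around the foot of $v$, and crosses $k$ back. Let $t$ be the boundary of a thin vertical band along this arc.

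The tangle $(B,k\cup v\cup t)$ is invariant under reflection in the equatorial disc. The circle $t$ represents the commutator of the meridians of $k$ and $v$. If either $k$ or $v$ is deleted, $t$ bounds a disc in $B$ missing the other.

The double of this tangle along $\partial B$ is a fully augmented link with three crossing circles. Its planar component and the three crossing discs meet the projection sphere in the graph of a triangular prism, with the discs giving a perfect matching. The fully augmented link associated with a 3-connected planar cubic graph and a perfect matching is hyperbolic [Pu, §2]. The doubling reflection makes the four-punctured sphere $S_B\subset\partial B$ totally geodesic.

So the tangle complement $Q$ is hyperbolic with geodesic boundary $S_B$. In particular:

* $S_B$ is incompressible in $Q$;
* $Q$ has no essential sphere, torus or meridional annulus disjoint from $S_B$;
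* an incompressible annulus in $Q$ whose boundary curves are non-peripheral in $S_B$ is parallel into $S_B$.

## 3. A subgroup theorem for links

**Theorem 3.1.** *Let a finite group $G\le O(4)$ preserve a link $L$. Let $R$ be empty or a $G$-invariant unknotted component. Suppose that $L\setminus R$ has a free component or a mirror component. If $R\neq\emptyset$ and $L\setminus R$ has no free component, suppose also that the mirror of some mirror component of $L\setminus R$ does not contain $R$.*

*Then there is a nonsplit nontrivial link $L^*$, with components indexed by those of $L$, such that $\Sigma(L^*)$ is exactly the image of $G$. If $R\ne\emptyset$, the corresponding component of $L^*$ is unknotted.*

All choices in the proof are made equivariantly and in general position.

### Step 1. Territories

We define carriers, territories and gates in two cases. The components of $L$ that are not carriers are called *passive*.

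*Case F: $L\setminus R$ has a free component.* The *carriers* are the free components of $L\setminus R$. A *territory* is a component of the set of points that have trivial stabilizer and lie on no passive component. A *gate* is a point on no passive component whose stabilizer is generated by one reflection.

*Case M: otherwise.* The *carriers* are the mirror components of $L\setminus R$. Consider the points off $R$ whose stabilizer is generated by one reflection. A *territory* is a component of this set that meets a carrier. A *gate* is a point off $R$, in the closure of a territory, which lies on an edge and whose stabilizer fixes that edge pointwise.

In both cases every territory meets a carrier, and the passive components $A_1,\dots,A_m$ are unknotted. Let $Z$ be the union of the territories and gates.

**Claim 1.** *$Z$ is path connected. For each $i$, either a small meridian of $A_i$ lies in $Z$, or $A_i$ is an axis passing through a gate.*

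*Proof.* In Case F, $Z$ is the complement of a 1-complex, and the claim is clear.

In Case M, choose a face that contains a territory and whose mirror does not contain $R$ (if $R\neq\emptyset$). Let $Z_0$ be the union of its $G$-translates. By (†), $R\cap Z_0$ is finite. So the interior of each face of $Z_0$ is a single territory up to finitely many points, and all but finitely many points of its edges are gates.

Every chamber $\mathcal C$ has a face $F\subset Z_0$. The reflection in any face of $\mathcal C$ takes $F$ to itself or to a face sharing an edge with $F$. For connectivity it therefore suffices to join each territory in another face $F'$ of $\mathcal C$ to a gate on $F\cap F'$.

This is clear unless $R$ is a mirror component lying in the mirror $S'$ of $F'$. In that case $G$ preserves $S'$. Every other reflection reverses both $R$ and $S'$, so it preserves each disc $D$ of $S'\setminus R$. By (‡), $D\cap F'$ is connected and meets $F$. This gives the required gate.

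Now consider a passive component $A$. It is $W$-invariant: this is given for $R$, and an axis meets every mirror, so (†) applies. By (‡), $A$ meets $Z_0$. If $A\cap Z_0$ is infinite, then $A$ is an axis lying in a mirror. It then runs along an edge of $Z_0$ and passes through gates.

Suppose that $A\cap Z_0$ is finite and contains $x$. By (†), each mirror through $x$ contains $A$ or is perpendicular to $A$. So a face through $x$ whose mirror contains $A$ contains an arc of $A$. Hence all faces of $Z_0$ through $x$ lie in the mirror perpendicular to $A$. The faces through $x$ in that mirror form a single orbit under the stabilizer of $x$ in $W$. They thus all belong to $Z_0$, and a small circle around $x$ in that mirror lies in $Z$. ∎

### Step 2. Stars and rings

Let $p\in Z$ be a point off the carriers. An *arm* at $p$ is an arc from $p$ to a carrier which, apart from $p$, lies in a territory, and which embeds in $S^3/G$. A *star* centred at $p$ is the $G_p$-orbit of one or two arms whose images in $S^3/G$ meet only at the image of $p$. We require a star to have at least two arms in all.

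The distinct translates of a star are disjoint. In Case M, arms may cross carriers, and stars in different orbits may cross each other.

Any generic path in $Z$ with ends on carriers is homotopic to a path in the union of the carriers and finitely many stars. To see this, at each gate on the path choose a star with arms in the sheets by which the path enters and leaves. Two arms can be chosen disjoint in the quotient, because a slit does not disconnect a surface. After making detours along these arms, we are left with paths that join carriers inside single territories. A territory covers its image in $S^3/G$, which is a connected manifold of dimension two or three. There every such path is homotopic to a product of simple arcs with ends on carriers, and these arcs lift to stars. If the original path misses the passive components, so do the stars and the homotopy.

By Claim 1 we can therefore choose a finite invariant family of *main stars* with two properties. Their ends connect all the carriers to one another. Also, for each $A_i$, either a main star is centred on $A_i$, or a meridian of $A_i$ is represented as just described. Add a close parallel copy, or *twin*, of each main star, and count the twins as main stars too.

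Next cover the carriers by a finite invariant family of short open intervals with distinct endpoints, none contained in another. Make them so short that an endpoint lies between any two consecutive ends of main stars. Join the endpoints of each interval by a two-armed star running close to the interval, and call it a *chord*.

Care is needed only at points where a carrier is reversed by an element of $G$. If the carrier crosses a mirror there, we cover that point by a single symmetric interval and centre its chord at a gate. Otherwise a generic chord is disjoint from its image; in Case M the two lie on opposite sides of the carrier. On each carrier, the graph recording which chords have interlaced ends is connected.

Thicken each star to a thin invariant disc, stopping just short of its ends. In Case M take this disc perpendicular to the mirrors along the arms, and perpendicular to the edge at a central gate. Its boundary is a *scaffold ring*. Give different orbits very different widths. Where two stars cross, the narrower disc then misses the wider ring. The rings are disjoint from each other and from $L$, and their discs miss $R$.

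At each end of a star, a small ball meets the ring and the carrier in a trivial two-string tangle. Add a *commutator ring* $t$ to make it the Borromean tangle, with $k$ on the carrier. In Case M the equatorial disc lies in the mirror.

Let $U$ be the union of all scaffold rings and commutator rings. It is $G$-invariant. Moreover **$U\cup R$ is an unlink**. Indeed, we can first split off the commutator rings, and then the scaffold rings in order of increasing width.

### Step 3. The graph

Collapse each of the small balls to a point. The carriers and scaffold rings become a connected four-valent graph $\Theta\subset S^3$.

**Claim 2.**

* (a) *There are 1-cycles $c_i$ in $\Theta$ with $\operatorname{lk}(c_i,A_j)=\delta_{ij}$.*
* (b) *Every edge lies on a circuit that bounds an embedded disc missing all the $A_j$.*
* (c) *$\Theta$ has no cut vertex, and deleting two edges does not disconnect it.*

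*Proof.* For (a), use the meridians from Step 2, or the ring of a star centred on $A_i$.

An edge of the ring of a main star, the parallel edge of its twin, and two short carrier arcs form a thin *quadrilateral*. An edge of the ring of a chord and the interval under the chord form a thin *bigon*. Every edge lies on one of these circuits, which proves (b).

At each vertex one of these circuits passes from the ring to the carrier. So the ring and the carrier remain joined when the vertex is deleted, and there is no cut vertex.

Suppose that deleting edges $e\neq e'$ disconnects $\Theta$. Then every circuit through one contains the other, so both lie on the same ring or the same carrier. A quadrilateral or bigon uses at most one edge of any ring, so they lie on a carrier. They cut it into two arcs that are joined by no chord. Since the interlacing graph is connected, all chord ends lie in one arc. The other arc then contains just one vertex, an end of a main star. A quadrilateral through that vertex contains exactly one of $e,e'$, a contradiction. ∎

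### Step 4. One hyperbolic piece

**Claim 3.** *The link $L\cup U$ is nonsplit. One hyperbolic JSJ piece $P$ contains the boundary tori of all carriers and rings. The $A_i$ lie in distinct components of $S^3\setminus P$, and each is homologically nontrivial in its component.*

*Proof.* The spheres $S_B$ are incompressible in the link exterior. Inside the balls this is §2.4, and a compressing disc outside would give a cut vertex of $\Theta$.

If there were a splitting sphere, there would be one disjoint from all the $S_B$. It could not lie inside a ball, by §2.4. Outside the balls it has all of $\Theta$ on one side, and by (a) every $A_i$ is on that side too. So the link is nonsplit.

Next we show that every sphere $S$ meeting the link transversely in two points is *trivial*, meaning that it bounds a ball meeting the link only in an unknotted arc. Remove the inessential curves of intersection with the $S_B$. Each remaining curve is homotopic to a meridian, so its total linking number with the link is odd. It is therefore peripheral in $S_B$. Surgery along an innermost once-punctured disc of $\partial B$ gives two twice-punctured spheres with fewer intersections, and if both are trivial then so is $S$. Hence we may assume that $S$ misses every $S_B$.

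If $S$ lies inside a ball, it is trivial by §2.4. If it meets some $A_i$, then by (a) the side missing $\Theta$ contains no other $A_j$. In that case $S$ is trivial because $A_i$ is unknotted.

Otherwise, by (c), $S$ bounds a ball meeting $\Theta$ in a subarc of one edge $e$. This arc is unknotted by (b). Suppose the ball contained some $A_i$. Then $\operatorname{lk}(c,A_i)$ would be a constant times the multiplicity of $e$ in $c$, for every cycle $c$ of $\Theta$. The constant is zero by (b), contradicting (a). So $S$ is trivial.

Now isotope the JSJ tori to meet the $S_B$ minimally. Suppose an intersection curve is peripheral in some $S_B$. An innermost such curve gives a once-punctured disc along which a JSJ torus can be surgered to a twice-punctured sphere. That sphere is trivial, so the torus is compressible or boundary parallel, which is impossible. Non-peripheral intersection curves are excluded by minimality and the last property in §2.4. Also no JSJ torus lies inside a ball.

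Thus the tori miss the connected union of the balls, carriers and scaffold rings. So a single piece $P$ contains all the tangle exteriors and the required boundary tori. The group $\pi_1P$ contains $\pi_1Q$, which contains $\mathbb Z^2$ and has no infinite cyclic normal subgroup. Hence $P$ is not Seifert fibred, and it is hyperbolic.

Finally, each component $V$ of $S^3\setminus P$ is bounded by a torus, so $H_1(V)\cong\mathbb Z$. If $V$ contains a passive component, then it misses $\Theta$. By (a), the passive components in $V$ are then linearly independent in $H_1(V)$. This proves the last assertion. ∎

### Step 5. Rigidity

Call a symmetry $f$ of $L\cup U$ *admissible* if, for each oriented component $u$ of $U$, some $g\in G$ has $\eta(g)=\eta(f)$ and $g(u)=f(u)$.

**Claim 4.** *An admissible symmetry has the same degree, and the same action on oriented components, as some element of $G$.*

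*Proof.* Choose a chord whose interval is disjoint from its other translates. Let $v$ be its ring, $K$ its carrier, and $t$ the commutator ring at one of its ends. The stabilizer of $v$ in $G$ is trivial or generated by a reflection. The three knots have pairwise linking number zero, and their triple linking number is $\bar\mu(K,v,t)=\pm1$.

After composing with an element of $G$, we may assume that $f$ has degree $1$ and preserves the oriented knot $t$. The pair $\{K,v\}$ is the only pair of other components from whose union $t$ is not split. So $f$ preserves $K$ and $v$. It preserves the orientation of $v$ by admissibility, and that of $K$ because $\bar\mu\neq0$.

The map $f$ is isotopic to one that preserves $P$ and acts on it as an isometry. This isometry extends to a periodic symmetry $\varphi$ of the companion link $M_P$. The companion still contains $K$, $v$, $t$ and their tangle. The linking numbers still vanish, since we have only replaced homology solid tori by solid tori that kill the same slopes. Thus $\bar\mu=\pm1$ there as well.

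Suppose $\varphi\neq1$, and pass to a power of prime order $\ell$. By (F2) we may take it to be orthogonal.

If it acts freely, then $K$ and $v$ project to generators of the first homology of a lens space. The linking form is nondegenerate, so $\operatorname{lk}(K,v)\not\equiv0\pmod \ell$. This is a contradiction.

If it is a rotation, then any knot other than the axis that it preserves with orientation misses the axis and has linking number prime to $\ell$ with it. So none of $K,v,t$ is the axis. Their images in the quotient sphere have pairwise linking number zero. Choose Seifert surfaces for the images, each missing the other two knots, in general position with respect to the axis. Their preimages compute $\bar\mu(K,v,t)$ as a signed count of triple points, and this count is divisible by $\ell$. This is again a contradiction.

So $\varphi=1$. Hence $f$ preserves each boundary torus of $P$ and acts trivially on its homology. By Claim 3, $f$ preserves every component of $L\cup U$ with its orientation. ∎

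### Step 6. Adding knots

For one component $u$ in each orbit of $U$, choose a nontrivial knot $J_u$ with
$$\Sigma(J_u)=\{(\eta(g),\ \eta(g)\varepsilon_u(g)) : g\in G \text{ preserves } u\}.$$
Define $J_{gu}$ by mirroring and reversing $J_u$ as the sign rule for $g$ dictates. Splice these knots to the components of $U$, using a new label for each orbit.

Since $U\cup R$ is an unlink, these operations take place in disjoint balls that miss $R$, and each replaces a ball by a ball. So $L$ becomes a link $L^*$ in $S^3$ in which $R$ is still unknotted. By Lemma 2.2, $L^*$ is nonsplit and nontrivial, and $\Sigma(L^*)$ consists of the elements induced by admissible symmetries of $L\cup U$. By Claim 4 this is the image of $G$. This proves Theorem 3.1. ∎

Together with Example 2.1, the theorem gives the following.

**Corollary 3.2.** *Every subgroup of $\Gamma_2$ that does not exchange the components is $\Sigma(N)$ for a nonsplit link $N$ with a prescribed component unknotted.*

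## 4. Realizing basic groups with an unknotted component

**Lemma 4.1.** *Let $\Phi\le\Gamma(X)$ be basic.*

1. *$\Phi$ is a colouring subgroup of $\Sigma(M)$ for some nonsplit nontrivial link $M$ with component set $X$.*
2. *Suppose that $|X|\ge2$ and that $\Phi$ preserves $R\in X$. Then there is a nonsplit link $M$ with component set $X$ and with $R$ unknotted, such that either $\Phi$, or $\Phi$ with its sign at $R$ multiplied by $\eta$, is a colouring subgroup of the stabilizer of $R$ in $\Sigma(M)$.*

*Proof.* For great-circle type, use the great-circle link.

For key-chain type with $X_2\neq\emptyset$, use the key-chain. If $X_2=\emptyset$, then for (1) take a key-chain with keys $X$ and splice a figure-eight knot to its ring through a label. For (2) take the key-chain with ring $R$ and keys $X\setminus\{R\}$.

For orthogonal type, (1) is Theorem 3.1. For (2), let $G$ preserve $L'\cup R$, and let $\chi\colon G\to\{\pm1\}$ be its sign on $R$.

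*There is an invariant great circle $C$ on which $G$ has sign $\chi$.* This is clear if $R$ is an axis. Otherwise work in the fixed subspace of the pointwise stabilizer of $R$, which has dimension at least three. The induced group acts faithfully on $R$. It is therefore generated by an element $g$ preserving the orientation of $R$ and, if $\chi\ne1$, an involution $s$ that reverses $R$ and inverts $g$.

* If $g$ has order greater than two, take $x\neq0$ in the real invariant subspace belonging to a conjugate pair of nonreal eigenvalues of $g$. If $s$ exists, take $x$ fixed by $s$. Use the plane spanned by $x$ and $gx$.
* If $g^2=1$ and $\chi=1$, use a plane in an eigenspace of $g$.
* If $g^2=1$ and $\chi\neq1$, then $s$ and $sg$ commute, and each has both eigenvalues $\pm1$. So there are two common eigenvectors on which $s$ takes opposite signs and $sg$ takes opposite signs. Use their span.

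The circle $C'$ orthogonal to $C$ has sign $\eta\chi$. A rotation about a component of $L'$ has no fixed point on $R$, so it has $\chi=\eta=1$. Its axis is therefore $C$ or $C'$.

If all components of $L'$ are axes, this shows that $\Phi$ has key-chain type, a case already treated. If some but not all are axes, apply Theorem 3.1 to $L'$ alone. Then add, as the new $R$, a meridian of a component corresponding to an axis. Its sign is $\chi$ or $\eta\chi$, as required.

So assume that $L'$ contains no axis. It suffices to replace $R$ by an invariant unknot with sign $\chi$ or $\eta\chi$ that misses $L'$ and satisfies the hypothesis of Theorem 3.1.

*Making $R$ unknotted.* Suppose that $R$ is knotted. Then it is free, so $\ker\chi=\langle g\rangle$ acts freely on $R$ and contains no reflection. Let $N\le\langle g\rangle$ be the pointwise stabilizer of $C$.

We can arrange that $|N|$ is odd. If $\eta=1$ on $G$, then the pointwise stabilizers of $C$ and $C'$ have coprime orders, and we may interchange the two circles. Suppose that $\eta\neq1$ and that $N$ contains an involution $z$. Then $z$ acts as $-1$ on $C'$. So $g$ rotates $C'$, which gives $\eta(g)=1$ and hence $\eta=\chi$. Thus all of $G$ rotates $C'$. One of $s,sz$ therefore acts as $-1$ on $C'$ and has all its fixed points on $C$. It also has a fixed point on $R$. This point is fixed by $z$, a contradiction.

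If $N\neq1$, then $C$ misses $L'$ by (†), since $|N|$ is odd and $L'$ has no axis. If $N=1$, we can perturb $C$ equivariantly off $L'$. To see this, consider a point of $C$ fixed by an involution $s'$. Then $s'$ reverses $R$. Either $s'$ has just two fixed points, which lie on $R$ and hence off $L'$, or its fixed set is a circle or sphere in which $L'$ is nowhere dense. So these points can be moved off $L'$, and general position deals with the rest of $C$. Replace $R$ by the resulting unknot.

*Moving $R$ out of the mirrors.* If the hypothesis of Theorem 3.1 still fails, then every component $K$ of $L'$ lies in a mirror $S$ containing $R$. The reflection in $S$ has $\eta\chi=-1$, so $C'$ meets $S$ perpendicularly in two points.

Suppose first that $C'$ is the axis of a rotation $z$. If $K$ met $C'$, it would contain both points of $C'\cap S$, by (†). But $z$ rotates $S$ about these two points and preserves the oriented circle $R\subset S$. So $R$ would separate the two points and meet $K$. Hence $C'$ misses $L'$.

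If $C'$ is not an axis, then the stabilizer of a point of $C'\cap S$ fixes $S$ or a circle in $S$, and $L'$ is nowhere dense in that fixed set. So $C'$ can be perturbed equivariantly off $L'$.

In both cases we obtain an invariant unknot with sign $\eta\chi$ that misses $L'$ and does not lie in $S$. Theorem 3.1 now applies. ∎

## 5. Proof of Theorem A

### Sufficiency

Let $\widehat H\le\Gamma(T)$ be closed, with basic local groups. For one node $v$ in each orbit choose a link $M_v$ by Lemma 4.1. If $v$ is not a base, use part (2) with $R$ the edge above $v$.

For one edge $e$ in each orbit, let $V_e\le\{\pm1\}^2$ be the group of pairs $(\eta,\varepsilon_e)$ induced by the stabilizer of $e$. By Corollary 3.2, choose a two-component link $N_e$ with unknotted first component and
$$\Sigma(N_e)=\{(\eta;\ \eta\varepsilon,\ \eta^b\varepsilon):(\eta,\varepsilon)\in V_e\}.$$
Take $b=0$ if $e$ is a leaf edge. Otherwise choose $b\in\{0,1\}$ so that the sign rule holds between the second component of $N_e$ and the link at the lower end of $e$.

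Transport these links around their orbits by $\widehat H$, renaming, reversing and mirroring as each element dictates. Splice them along each tree, with $N_e$ placed on the edge $e$ and its first component at the top. Insert labels in all splices and at all leaves, using the same label in two positions exactly when they lie in the same $\widehat H$-orbit.

Going down from the base, each new link is attached along an unknotted component. So each step is a satellite operation, and each tree gives a link in $S^3$. This link is prime and nonsplit by Lemma 2.2. Let $L$ be the split union of these links. Up to its action on oriented components, a symmetry of $L$ is a permutation of the nonsplit factors together with equivalences of a common degree between them.

By Lemma 2.2, every element of $\widehat H$ is induced by a symmetry of $L$. Conversely, a symmetry of $L$ induces some $\gamma\in\Gamma(T)$. Because of the labels and the links $N_e$, this $\gamma$ preserves every $\widehat H$-orbit of nodes and of framed edges.

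Given a node $v$, choose $h\in\widehat H$ with $hv=\gamma v$. The action of $h^{-1}\gamma$ on $E(v)$ comes from a symmetry of $M_v$, and it preserves the $H_v$-orbits of framed edges. By Lemma 4.1 it lies in $H_v$. So $\gamma$ agrees at every node with an element of $\widehat H$, and closedness gives $\gamma\in\widehat H$. Thus $\Sigma(L)$ is the image of $\widehat H$.

### Necessity

To each nonsplit factor of $L$ we assign a tree. An unknot or Hopf link gets a single node. For any other factor, take a node for each JSJ piece, a node of valence two for each JSJ torus, and a leaf for each component, joined according to incidence. Delete all branches that contain no leaf.

An edge at a piece $P$ corresponds to a component of $M_P$, and we give the edge the two orientations of that component. Call these components of $M_P$ *visible* and the others *hidden*. The hidden components replace nontrivial knot exteriors, so they form an unlink by (F1).

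The symmetries of a factor act on its finite tree without inverting an edge, so they fix a node. Choose such nodes as bases, compatibly with equivalences between factors. This gives a forest $T$, which is a tree if $L$ is nonsplit. The symmetries of $L$ induce a group $\widehat H\le\Gamma(T)$ with image $\Sigma(L)$.

The degree and the sign on an edge determine the map on the homology of the corresponding torus. So symmetries that agree in these data can be isotoped to agree on the torus, and then cut and pasted along it. This has two consequences.

First, $\widehat H$ is closed. Given local symmetries $h_v$, use $h_v$ on the piece at $v$ and on the deleted branches attached to it, and paste.

Second, let $\Psi_P\le\Sigma(M_P)$ be the group induced by the symmetries of $L$ that preserve $P$. Then $\Psi_P$ is a colouring subgroup. Indeed, a symmetry of $M_P$ that preserves the $\Psi_P$-orbits of framed components agrees on each boundary torus of $P$ with a symmetry of $L$ of the same degree. So it extends across each of these tori.

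The local group at $P$ is the restriction of $\Psi_P$ to the visible components. Local groups at nodes of valence at most two are basic by Example 2.1. So assume that $P$ has at least three visible components.

*Suppose that $P$ is Seifert fibred.* We claim that $\Sigma(M_P)$ has key-chain type. This is clear for a key-chain. Otherwise, after mirroring if necessary, the components are orbits of a circle action $(z,w)\mapsto(\lambda^az,\lambda^bw)$ with $a,b>0$ coprime. Orbits of multiplicities $m_x,m_y$ have linking number $ab/(m_xm_y)>0$.

Since there are at least three components, these linking numbers force every symmetry to have degree $1$, to have equal signs on all components, and to preserve multiplicities. Conversely, complex conjugation reverses all orbits, and orbits of multiplicity one can be permuted arbitrarily. This proves the claim.

So $\Psi_P$ is a colouring subgroup of some $Y(X_1,X_2)$. Its restriction to the visible components is again of key-chain type. To check this, take an element of the smaller group $Y$ that preserves the orbits of visible framed components. After multiplying by an element of $\Psi_P$, we may assume that it has $\eta=\varepsilon=1$. Its extension by the identity on the hidden components then lies in $\Psi_P$.

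*Suppose that $P$ is hyperbolic.* By (F2), $\Psi_P$ is the image of a finite group $G\le O(4)$ preserving $M_P$. If some visible component is not an axis, the local group has orthogonal type.

Suppose that all visible components are axes. We show that there are no hidden components. If there were, the exterior of the hidden unlink would have compressible boundary. By the equivariant loop theorem [MY], it would have a compressing disc $D$ that each element of $G\cap SO(4)$ preserves or moves off itself.

If a visible axis meets $D$, then a rotation about it preserves $D$ and has no fixed point on $\partial D$. So it preserves the orientation of $D$ and fixes exactly one point of $D$. A finite orientation-preserving group of diffeomorphisms of a disc has a common fixed point. Since the visible axes are disjoint, $D$ meets their union at most once. Thus $P$ has a compressing disc, or an essential annulus joining two boundary tori. Both contradict hyperbolicity.

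So every component of $M_P$ is a visible great circle, and the local group has great-circle type. ∎

## 6. Proof of Theorem B

### 6.1. The invariant links of a given group

Fix a finite group $G\le O(4)$. An orbit of components of an invariant link projects to a loop or arc in $S^3/G$. The signed action on the orbit is determined by the stabilizer of one component and its sign character. Every invariant link can be built in three stages.

1. Choose an invariant family of disjoint axes. There are finitely many choices.

2. Choose the mirror components. They are the lifts of disjoint simple loops and arcs in the quotients of the faces. An arc ends at points off the chosen axes whose stabilizers have order four and reverse its lift. Each quotient is a sphere with at most three cone points, or a projective plane or polygon with at most one cone point. Such a surface has only finitely many isotopy classes of simple loops and arcs. So the systems with a given number of curves can be listed.

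3. Choose the free components. Their stabilizers are of two kinds.
   * $\langle h\rangle$ with trivial sign, where $h$ is any element preserving a chamber. The component is the lift of a loop.
   * $\langle s,s'\rangle$ with sign $-1$ on $s$ and $s'$. Here $\langle s\rangle$ and $\langle s'\rangle$ are the stabilizers, of order two, of two points of one chamber that lie in different orbits and on no other component. The component is the lift of an arc between their images.

By general position, the choices in stage 3 can be made simultaneously, provided that no isolated fixed point of an involution is used twice.

All these data can be read from the arrangement of fixed subspaces of $G$. So for given $G$ and $m$ we can list the signed actions of $G$ on invariant $m$-component links.

### 6.2. Bounding the group

Let $\Phi$ have orthogonal type, and choose $G$ and $L$ inducing it with $|G|$ minimal. The kernel $G_0$ of $G\to\Phi$ acts faithfully on a component that is not an axis, and preserves its orientation. So $G_0=\langle g\rangle$ is cyclic, and all its subgroups are normal in $G$. We show that $|G_0|\le8$.

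*(i) $G_0$ acts freely on $S^3$.* Otherwise it contains a rotation group $G_1$ of prime order. By (†), each component of $L$ equals or misses its axis. Then $G/G_1$ acts orthogonally on $S^3/G_1\cong S^3$ and preserves the link $L/G_1$, with the same signed action. Components that were not axes do not become axes. This contradicts minimality.

*(ii) The left multiplications by unit quaternions in $G_0$ form a group of order dividing four, and so do the right multiplications.* Suppose that the left multiplications form $\mathbb Z_d$ with $d\nmid4$. Since $G$ normalizes this group,
$$G\le\big((S^1\cup S^1j)\times S^3\big)/\pm1\ \le SO(4),$$
and $G$ preserves a Hopf fibration. We define a smaller group $G'$.

* If $d$ has an odd prime factor $\ell$, apply the map $e^{i\theta}j^k\mapsto e^{i\ell\theta}j^k$ to the first factor. The image is $G'\cong G/\mathbb Z_\ell$.
* Otherwise $8\mid d$. Project $G$ to $O(2)\times SO(3)$, double the angles in the first factor, and let $G'$ be the full preimage in $SO(4)$. Then $G'/\pm1\cong G/\mathbb Z_4$ and $|G'|=|G|/2$.

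In both cases $G'$ maps onto $\Phi$, and it acts on oriented Hopf fibres as $G$ does. The axes in $L$ are invariant under $\mathbb Z_d$, so they are Hopf fibres. We keep them.

Every other component is free. Let $H$ be its stabilizer, and let $H^+$ be the cyclic subgroup preserving its orientation. Let $H'$ and $H'^+$ be the corresponding subgroups of $G'$. Then $H'^+$ is cyclic. This is clear in the first case. In the second case $H'^+/\pm1$ is cyclic, and its involution lifts to left multiplication by $i$, so $H'^+$ is abelian with a unique involution.

The elements of $H\setminus H^+$ are half-turns inverting $\mathbb Z_d$. They have the form $(e^{i\theta}j,u)$ with $u$ a pure quaternion, and so do the elements of $H'\setminus H'^+$. The axis of such a half-turn is not a fibre, and its pointwise stabilizer in $G'$ has order two. By §6.1, we can add an orbit of free components for $G'$ with stabilizer $H'$ and the correct sign. Doing this for every orbit contradicts minimality.

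*(iii) Conclusion.* Suppose that $|G_0|>8$. By (ii), $g$ has rotation angles $(\alpha,\beta)$ with $\alpha\neq\pm\beta$. So it has exactly two invariant great circles $C,C'$. The group $G$ acts on
$$S^3\setminus(C\cup C')=T^2\times\mathbb R,$$
and its action on $T^2$ is affine, with linear parts that are signed permutation matrices.

The linear parts $\pm\operatorname{diag}(1,-1)$ do not occur, since they would put $(2\alpha,0)$ in $G_0$, contrary to (i). In particular $G$ has no reflections. If plus or minus the transposition occurred, then $G_0$ would contain $(\alpha+\beta,\alpha+\beta)$ and $(\alpha-\beta,\beta-\alpha)$. These are a left and a right multiplication with product $g^2$, so (ii) would give $g^8=1$.

Hence all linear parts are powers of $i$ acting on $T^2=\mathbb C/\mathbb Z[i]$. There is then an endomorphism of $T^2$ with kernel $G_0$ that commutes with them. This is clear if they are all $\pm1$, and otherwise it follows because $\mathbb Z[i]$ is a principal ideal domain. The endomorphism gives an affine action of $G/G_0$ with the same linear parts. This extends to an orthogonal action on $S^3$, with the same signed action on $C$ and $C'$.

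The axes in $L$ are among $C,C'$, and we keep them. The free components can be moved equivariantly off $C\cup C'$, because an element reversing one of them inverts $g$ and is a half-turn with linear part $-1$. Their quotients by $G_0$ are free components for $G/G_0$. This contradicts minimality, so $|G|\le8|\Phi|$.

### 6.3. The algorithm

Contract each maximal chain of non-base nodes of valence two to a single node. This preserves closedness, and the new local groups are basic by Example 2.1. There remain at most $n$ bases, at most $n$ other nodes of valence at least three, and at most $2n$ other nodes of valence two. So $4n$ nodes suffice.

It remains to list the basic groups on a given signed set. For key-chain type this is immediate. For orthogonal type, list the faithful four-dimensional real representations of the finitely many groups allowed by §6.2, and apply §6.1.

For great-circle type, the configurations of $m$ disjoint great circles form a semialgebraic set. It has finitely many components, and a point in each can be computed. Hyperbolicity of each resulting link is decidable, and its intrinsic symmetry group is computable, by the algorithms for decomposing and recognizing Haken manifolds with boundary pattern [Ma].

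Theorem A is now a finite check. ∎

## 7. Proof of Theorem C

Part (1) follows from Example 2.1 and Theorem A, applied to a tree with one node.

### The obstruction

**Proposition 7.1.** *If an element of $\Sigma(L)$ of degree $1$ acts on three components as $q$, then some element of degree $1$ acts on those three components as a single reversal.*

*Proof.* Lift the given element to $h\in\widehat H$ as in Theorem A. Suppose that an element of $\widehat H$ of degree $1$ preserves a tree of $T$, or fixes an oriented edge. By closedness, its restriction to that tree, or to one side of that edge, extends by the identity to an element of $\widehat H$.

If leaves $1$ and $2$ lie in different trees, restrict $h^2$ to the tree of $1$. If they lie in one tree and $3$ lies in another, restrict $h$ to the tree of $3$.

Otherwise let $v$ be the median of the three leaves, and let $e_1,e_2,e_3$ be the edges at $v$ leading to them. If $h$ preserves the orientation of $e_3$, restrict $h$ to the side containing $3$. If $h^2$ preserves the orientation of $e_1$, restrict $h^2$ to the side containing $1$.

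In the remaining case $H_v$ has an element of degree $1$ that reverses $e_3$ and whose square reverses $e_1$. This is impossible for key-chain type, where squares have all signs $+1$. For the other two types the element is induced by an element of $SO(4)$, using (F2) for great-circle type. An element of $SO(4)$ of finite order that reverses a knot is a half-turn, so its square is trivial. ∎

This proves necessity in (2). It also proves (3): take the group generated by $q$, acting trivially on the other $n-3$ components.

### Realization for three components

Let $H$ be realizable and let $O$ be an $H$-invariant set of components. Two operations preserve realizability:

* *twisting*, which multiplies the signs on $O$ by $\eta$;
* *freeing*, which adjoins all single reversals of components in $O$.

For both, subdivide the leaf edges in $O$ and let the signs on the new leaf edges be twisted or arbitrary. The resulting group is closed, and the new local groups are basic by Example 2.1.

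Let $H\le\Gamma_3$ contain a single reversal, and let $O$ be the set of components whose single reversals lie in $H$. Then $H$ is obtained by freeing from its subgroup of elements with all signs $+1$ on $O$. That subgroup contains no conjugate of $q$ and no single reversal. So it suffices to realize groups $H$ containing neither. Write $H^+$ for the subgroup of elements of degree $1$.

*Transitive groups.* The pure sign changes in $H^+$ form a group invariant under a 3-cycle. So they either lie in $\{\pm(1,1,1)\}$ or are exactly the even sign changes.

In the first case $H$ has a normal subgroup of order three. After reorienting components, its normalizer is $Y(\{1,2,3\},\emptyset)$. This group has orthogonal type. It is induced by the group generated by
$$z\mapsto e^{2\pi i/3}z,\qquad z\mapsto\bar z,\qquad w\mapsto\pm\bar w,$$
acting on the three translates of the circle $\{\operatorname{Re}z=0.9,\ \operatorname{Im}w=0\}$.

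In the second case $H^+$ contains the subgroup $A_4$ generated by the elements of order three. Put $\psi=\varepsilon_1\varepsilon_2\varepsilon_3\operatorname{sgn}\pi$. There are two cosets of $A_4$ with $\eta=1$ and $\psi=-1$. One contains a single reversal and the other contains $q$. So $\psi$ is trivial on $H^+$, and after twisting it is trivial on $H$.

The kernel of $\psi$ is the intrinsic symmetry group of the Borromean rings (see [Be]). It has orthogonal type by (F2), since that link is hyperbolic and, having linking numbers zero, cannot consist of great circles.

*Intransitive groups.* Say $H$ preserves the third component. Since $H$ has no single reversal, $\varepsilon_3$ is a character $\chi$ of the projection $H'\le\Gamma_2$. By twisting we may multiply $\chi$ by $\eta$ at will. Put $\delta=\varepsilon_1\varepsilon_2$, $\sigma=\operatorname{sgn}\pi$ and $c=(1;-1,-1)$. The elements of order four in $\Gamma_2$ are those with $\delta=\sigma=-1$, and they all have square $c$.

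Suppose that $c\in H'$ and $\chi(c)=-1$. Then $H'$ has no element of order four, so it lies in $\ker\sigma$ or in $\ker\delta$.

* If $H'\le\ker\sigma$, we may assume that $\chi=\varepsilon_1$. Add the circle $\{\operatorname{Re}w=\frac13,\ \operatorname{Im}z=0\}$ to Example 2.1.
* If $H'\le\ker\delta$, we may assume that $\chi$ is $\varepsilon_1$ or $\varepsilon_1\sigma$. Reorienting the second component interchanges these two characters. So we may assume that $H\le Y(\{1,2,3\},\emptyset)$, which has orthogonal type.

Otherwise $\chi$ extends to $\Gamma_2$, because $\Gamma_2/\langle c\rangle$ is elementary abelian. After twisting, $\chi$ is $1$, $\delta\sigma$, $\delta$ or $\sigma$. In the last two cases, the absence of conjugates of $q$ means that the degree-one subgroup of $H'$ has no element of order four. That subgroup then lies in $\ker\delta$ or $\ker\sigma$, so $\chi$ agrees on it with $1$ or $\delta\sigma$.

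After twisting again, we may therefore assume that $\chi=1$ or $\chi=\delta\sigma$. If $\chi=1$, take the split union of a nonsplit link realizing $H'$ and a knot with group $\{(\pm1,1)\}$. If $\chi=\delta\sigma$, add the circle $\{w=0\}$ to Example 2.1.

*The count.* Up to conjugacy, the groups of signed permutations of three letters that contain $q$ but no single reversal are $\langle q\rangle$, the group $\{\varepsilon_1\varepsilon_2\varepsilon_3=1\}\cong S_4$, and a Sylow 2-subgroup of the latter. These are the possibilities for $H^+$ when $H$ is not realized.

The quotients $N_{\Gamma_3}(H^+)/H^+$ are elementary abelian of orders $8$, $4$ and $4$. Either $H=H^+$, or $H/H^+$ is generated by an element of degree $-1$ in this quotient. This gives $5+3+3=11$ classes. The total of 131 classes is taken from [CCMP]. ∎

## 8. Proof of Theorem D

Let $\mathbb S=\mathbb S(L)$ be primitive and different from $S_n$. The trees of $T$ define a block system. If every tree had one leaf, then $L$ would be a split union of isotopic knots and $\mathbb S$ would be $S_n$. So $T$ is a tree.

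Let $v$ be the highest node with at least two edges below it. The branches below $v$ define a block system, so each contains one leaf. Hence $\mathbb S$ is induced by the degree-one elements of $H_v$.

Suppose that $H_v$ has key-chain type. The elements with $\eta=\varepsilon=1$ induce a subgroup of index at most two in $\mathbb S$, and this subgroup is the product of the symmetric groups on its orbits. It is normal, so it is transitive or trivial. Either case gives $\mathbb S=S_n$, contrary to assumption.

So $\mathbb S$ is a quotient of a finite group $G\le SO(4)$, and a point stabilizer is the image of the stabilizer of a knot. The stabilizer of a knot preserves a great circle, by the proof of Lemma 4.1. It therefore has an abelian subgroup of index at most two.

Modulo $\pm1$, the group $G$ is a subdirect product of two finite subgroups of $SO(3)$. Consider a minimal normal subgroup $V$ of $\mathbb S$, with its conjugation action. It is central of order two or a chief factor of one of these two groups. So $V$ is one of the following:

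* $\mathbb Z_p$, acted on by $\pm1$;
* $\mathbb Z_2^2$;
* $A_5$, acted on by inner automorphisms.

An abelian $V$ is regular and self-centralizing. In that case $\mathbb S$ is cyclic or dihedral of prime degree, or is $A_4$ on four points.

If $V=A_5$, then $\mathbb S$ is the product of $V$ and its centralizer. A nontrivial centralizer would make both factors regular and the point stabilizer isomorphic to $A_5$, which is impossible. So $\mathbb S=A_5$. Its maximal subgroup $A_4$ has no abelian subgroup of index at most two, so the degree is six or ten.

Conversely, unlinks realize $S_n$. Each of the other listed groups lies in $SO(3)$. Its point stabilizer is cyclic, or is generated by two half-turns whose axes have pointwise stabilizer of order two. By §6.1 and Theorem 3.1, it is realized.

The same construction applies to the octahedral group $S_4$ acting on four points. So that action, and hence each of its subgroups, is induced by a group of orthogonal type. Subgroups of $S_n$ for $n\le3$ are realized by Theorem C. For $n\ge5$, the primitive group $A_n$ on $n$ points is not on the list. ∎

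## References

[Be] M. Berglund, J. Cantarella, M. P. Casey, E. Dannenberg, W. George, A. Johnson, A. Kelly, A. LaPointe, M. Mastin, J. Parsley, J. Rooney, R. Whitaker, *Intrinsic symmetry groups of links with 8 and fewer crossings*, Symmetry 4 (2012); arXiv:1010.3234.

[Bu] R. Budney, *JSJ-decompositions of knot and link complements in $S^3$*, Enseign. Math. 52 (2006); arXiv:math/0506523.

[BZ] G. Burde, H. Zieschang, *Knots*, 2nd ed., de Gruyter, 2003.

[CCMP] J. Cantarella, J. Cornish, M. Mastin, J. Parsley, *The 27 possible intrinsic symmetry groups of two-component links*, Symmetry 4 (2012); arXiv:1201.2722.

[DL] J. Dinkelbach, B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009).

[FMN] E. Flapan, B. Mellor, R. Naimi, *Spatial graphs with local knots*, arXiv preprint, October 2010.

[FNPT] E. Flapan, R. Naimi, J. Pommersheim, H. Tamvakis, *Topological symmetry groups of graphs embedded in the 3-sphere*, Comment. Math. Helv. 80 (2005).

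[Hi] J. Hillman, *Symmetries of knots and links, and invariants of abelian coverings I*, Kobe J. Math. 3 (1986).

[Li] C. Livingston, *Intrinsic symmetry groups of links*, Algebr. Geom. Topol. 23 (2023); arXiv:2110.03502.

[Ma] S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, 2nd ed., Springer, 2007.

[Me] W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984).

[MY] W. Meeks, S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981).

[My] R. Myers, *Simple knots in compact, orientable 3-manifolds*, Trans. Amer. Math. Soc. 273 (1982).

[PP] L. Paoluzzi, J. Porti, *Hyperbolic isometries versus symmetries of links*, arXiv:math/0603219.

[Pu] J. Purcell, *An introduction to fully augmented links*, Contemp. Math. 541 (2011).

[Wh] W. Whitten, *Symmetries of links*, Trans. Amer. Math. Soc. 135 (1969), 213–222.
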